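\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,alltt}

\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\beginproof}{\medskip\noindent{\bf Proof:}\ }
\newcommand{\done}{\ $\blacksquare$\bigskip}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\psolb}{\texttt{psolB}}
\newcommand{\sweep}{\texttt{sweep}}
\newcommand{\cpre}{\mathsf{cpre}}
\newcommand{\Attr}{\mathsf{Attr}}
\newcommand{\MA}{\mathsf{MA}}

\begin{document}

\begin{center}
{\large\bf Fatal Basins in Parity Games:\\[2pt]
Solving Almost All Games on Every Binary Graph}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent{\bf Abstract:}\ Partial solvers for parity games are fast and succeed on nearly all random inputs, but little is proved about that success. The complete polynomial-time solvers announced recently have time bounds of degree $40$ or more. We give a solver that is complete and is provably fast on almost all inputs, in a strong sense: the graph and its coloring are arbitrary, and only the owners of the nodes are random.

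Take any graph with $n$ nodes and out-degree at most two, with any coloring, and give each node to a player by a fair coin. Our solver then makes at most $2n(1+\ln n)$ strategy changes in expectation and runs in expected time $O(n^{3/2}\log^3 n)$, whatever the number of colors. If each node has its own coin and no two coins favor different players, the expected time is $O(n^{5/2}\log^2 n)$. This condition marks a boundary: coins with an arbitrarily small constant bias in both directions already simulate worst-case games. The upper bounds also hold for deciding mean-payoff games.

For random graphs of larger out-degree with sufficiently many colors, we prove that fatal attractors decide all but $O(\log n)$ nodes with high probability.

\section{Introduction}\label{sec:introduction}

Model checking the modal mu-calculus and synthesizing reactive controllers both come down to solving parity games. Huth, Kuo and Piterman \cite{HKP14} proposed to approach these games with \emph{partial solvers}: fast algorithms that are never wrong but may leave some nodes undecided. Their solver \psolb\ removes so-called fatal attractors, runs in cubic time, and completely solved all but $4{,}534$ of $1.6$ million random games. They asked which building blocks give solvers that work well on many games, and whether such blocks lead to efficient complete solvers.

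Three lines of later work bear on these questions.
\begin{itemize}
\item \emph{Worst-case algorithms.} Calude et al.\ \cite{CJKLS17} gave a quasi-polynomial algorithm, and a recent preprint \cite{OpenAI26} yields a polynomial one. The best explicit bound we know of is $O(m+n^{40}(d+1))$ operations for $n$ nodes, $m$ edges and $d$ colors. Comin \cite{Comin26} derives it from a search procedure of Hajiaghayi and Mittal.

\item \emph{Smoothed analysis.} Mean-payoff games are easy once noise is added to their weights \cite{ACL26,LS26}. In the weights that encode a parity game, such noise drowns all but the most significant colors.

\item \emph{Random graphs.} Combes and Touati \cite{CT20} treat random games of large enough constant out-degree in quadratic time. They single out out-degree two as the case they expect to be hard.
\end{itemize}

\noindent So the guarantees for arbitrary graphs are far from the cost of a partial solver, and the fast guarantees need graphs without structure.

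We study a model between these two. The graph and the coloring are chosen by an adversary. The graph is \emph{binary}, meaning that each node has one or two successors; every parity game has an equivalent binary one of linear size. Each node $v$ is then given to player $0$ with probability $q_v$ and to player $1$ otherwise, independently. Our main contributions are as follows.
\begin{enumerate}
\item We introduce a building block, the \emph{fatal basin}, and a complete solver \sweep\ based on it.

\item If all $q_v$ equal $1/2$, then \sweep\ runs in expected time $O(n^{3/2}\log^3 n)$ on \emph{every} binary graph and coloring (Theorem~\ref{thm:main}). This is below even the $O(n^2)$ worst-case bound for B\"uchi games \cite{CH12}, and it covers the random games of out-degree two.

\item If all $q_v$ are at least $1/2$, or all are at most $1/2$, the expected time is $O(n^{5/2}\log^2 n)$. If the $q_v$ may lie on both sides of $1/2$, by any fixed margin, the model is as hard as the worst case up to a polylogarithmic increase in size (Theorem~\ref{thm:hard}).

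\item For random graphs with out-degrees above two and sufficiently many colors, we prove that \psolb\ leaves only $O(\log n)$ nodes with high probability (Theorem~\ref{thm:random}).
\end{enumerate}

\noindent We do not improve the worst-case complexity of parity games. Nor do we treat arbitrary graphs in which nodes of out-degree three or more have random owners.

The closest methods come from linear complementarity. Our solver is a randomized, undiscounted relative of the Cottle--Dantzig algorithm \cite{CD68}, which Fearnley, Jurdzi\'nski and Savani \cite{FJS10} adapted to games. In the formulation of \cite{JS08}, changing the owner of a node changes the sign of one row and one column. Fair coins therefore correspond to the sign-invariant model, in which Todd \cite{Todd86} and Adler and Megiddo \cite{AM85} proved quadratic bounds on the expected number of pivots of lexicographic methods. We are not aware of an earlier use of that model for games. Our analysis replaces sign invariance by a convexity argument. That argument tolerates biased coins, and for fair coins it gives a near-linear number of pivots. Our data structure adapts ideas of Frederickson \cite{Fred85} and Eppstein \cite{Epp00}. Randomly assigned owners also appear in \cite{Bahmani26}, which studies the complexity of the resulting winning probabilities.

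\emph{Outline of paper.} Section~\ref{sec:preliminaries} fixes notation. Section~\ref{sec:basins} develops fatal basins and Section~\ref{sec:solver} presents the solver. Its running time and the limits of the model are established in Section~\ref{sec:properties}. Section~\ref{sec:random} treats random graphs, and Section~\ref{sec:conclusions} concludes.

\section{Preliminaries}\label{sec:preliminaries}

A \emph{board} $(V,E,c)$ is a finite directed graph in which every node has a successor, with a coloring $c\colon V\to\mathbb{N}$. A \emph{parity game} is a board in which each node is owned by player $0$ or player $1$. We put $\omega_v=+1$ if player $0$ owns $v$ and $\omega_v=-1$ otherwise. In a play, the owner of the current node picks the next one. Player $0$ wins if the least color seen infinitely often is even, and player $1$ wins otherwise. Solving a game means computing both winning regions and memoryless winning strategies on them. We write $[P]$ for $1$ if $P$ holds and $0$ otherwise. Running times refer to a RAM with words of $O(\log n)$ bits.

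For a node set $X$, let $\cpre_p(X)$ consist of the nodes of player $p$ with some successor in $X$ and the nodes of player $1-p$ with all successors in $X$. The attractor $\Attr_p(X)$ is the least $Z$ with $Z=X\cup\cpre_p(Z)$. For a node $v$ whose color has parity $p$, the \emph{monotone attractor} $\MA(v)$ is the least $Z$ with
\[
Z=\{y\mid c(y)\ge c(v)\}\cap\cpre_p(Z\cup\{v\}).
\]
It is \emph{fatal} if it contains $v$, and then player $p$ wins all of it \cite{HKP14}. Solver \psolb\ uses the same construction for sets of nodes of one color. For each color it finds the largest set that is contained in its own monotone attractor, and removes the attractor of that monotone attractor. Its output does not depend on the order in which colors are tried \cite[Section~5.2]{HKP14}.

\begin{example}\label{ex:three}
Let nodes $a,b,z$ have colors $1,3,5$, with edges from $z$ to $a$ and $b$ and from these back to $z$. Player $1$ wins everywhere. If player $0$ owns $z$, no monotone attractor is fatal. So on the board made of $n/3$ copies of this graph, \psolb\ completely solves only a fraction $2^{-n/3}$ of the games.
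\end{example}

Until the end of Section~\ref{sec:complexity} we fix a binary game with $n$ nodes and prepare it in two steps.

First, we put a \emph{port} $\hat v$ in front of each node $v$. The port has color $c(v)$ and the single successor $v$, and all former edges into $v$ now lead to $\hat v$. This changes no winner, and the owner of a port is immaterial. From now on $V$ and $E$ include the ports and their edges.

Second, we use the familiar encoding of colors by weights \cite{Jur98}. List the edges as $e_0,e_1,\dots$ in non-increasing order of the color of their source. Put $w(e_i)=3^i$ if that color is even and $w(e_i)=-3^i$ otherwise. Since $\sum_{i<j}2\cdot3^i<3^j$, the weights are generic in this sense:
\begin{itemize}
\item[(G)] A nontrivial combination of edge weights with integer coefficients in $[-2,2]$ is nonzero.
\end{itemize}
Indeed, such a combination has the sign of its nonzero term of highest index. So a simple cycle has positive weight if its least color is even, and negative weight otherwise. The solver will never write these large numbers down.

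A set $D$ is a \emph{$0$-dominion} if player $0$ has a memoryless strategy on $D$ such that all edges from $D$ consistent with it stay in $D$, and all simple cycles of such edges have positive weight. A \emph{$1$-dominion} is defined in the same way for player $1$ and negative weight. Such a strategy is winning on $D$, because the least color that recurs in a play is the least color of some simple cycle of edges of that play. Whether $D$ is a dominion depends only on the owners of nodes in $D$.

\section{Fatal basins}\label{sec:basins}

We simplify the game by stopping plays at certain ports. A stopped play pays player $0$ its total weight plus an amount that depends on the port. An infinite play pays $+\infty$ or $-\infty$ according to its winner. The next definition describes the values of this game.

\begin{definition}
Let $T$ be a set of ports, called \emph{terminals}, and let $\theta\colon T\to\Real$. A \emph{solution} of $(T,\theta)$ is a map $x\colon V\to\Real\cup\{\pm\infty\}$ such that:
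\begin{itemize}
\item[\rm(S1)] $x(t)=\theta(t)$ for $t$ in $T$;
\item[\rm(S2)] for $v$ not in $T$, the value $x(v)$ is the maximum (if $\omega_v=+1$) or minimum (if $\omega_v=-1$) of $w(v,b)+x(b)$ over the successors $b$ of $v$;
\item[\rm(S3)] $x^{-1}(+\infty)$ is a $0$-dominion and $x^{-1}(-\infty)$ is a $1$-dominion.
\end{itemize}
An edge $(v,b)$ with $v\notin T$ is \emph{tight} if $x(v)$ is finite and equals $w(v,b)+x(b)$. A node is \emph{tied} if it has two tight edges.
\end{definition}

\begin{lemma}\label{lem:unique}
Each pair $(T,\theta)$ has at most one solution.
\end{lemma}

\beginproof
Let $x,x'$ be solutions and suppose that $x>x'$ at some node. Start a play there. Player $0$ follows her dominion strategy where $x=+\infty$, and an edge that is tight for $x$ elsewhere. Player $1$ follows his dominion strategy where $x'=-\infty$, and an edge that is tight for $x'$ elsewhere. Every edge $(v,b)$ taken satisfies
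\[
x(v)\le w(v,b)+x(b)\qquad\mbox{and}\qquad x'(v)\ge w(v,b)+x'(b).
\]
Hence $x>x'$ holds throughout the play. So the play meets no terminal and closes a simple cycle $C$, on which $x>-\infty$.

If $x$ is $+\infty$ somewhere on $C$, then it is so on all of $C$, and $w(C)>0$ by (S3). Otherwise, summing the first inequality gives $w(C)\ge0$. The same reasoning for $x'$ gives $w(C)\le0$. So $w(C)=0$, contradicting (G).\done

Suppose now that $(T,0)$ has a solution $x$, and fix $u$ in $T$. Let $\theta_s$ have value $s$ at $u$ and $0$ at the other terminals. We follow the solution as $s$ varies.

Let $R$ be the set of nodes where $x$ is finite. A \emph{forest} $\sigma$ chooses for each $v$ in $R\setminus T$ a successor $\sigma(v)$ in $R$, without forming a cycle. By (G), every choice of tight edges is a forest. In a forest, each $v$ in $R$ has a path to a terminal; we write $\ell(v)$ for its weight. The \emph{subtree} of $v$ is the set of nodes whose path contains $v$. The \emph{basin} $B$ is the subtree of $u$.

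Define $x^\sigma_s(v)=\ell(v)+s\,[v\in B]$ on $R$, and let $x^\sigma_s$ agree with $x$ outside $R$. For an edge $e=(v,b)$ with both ends in $R$, put
\[
r(e)=w(e)+\ell(b)-\ell(v),\qquad
g_e(s)=r(e)+s\bigl([b\in B]-[v\in B]\bigr).
\]
We call $g_e(s)$ the \emph{gain} of $e$; it equals $w(e)+x^\sigma_s(b)-x^\sigma_s(v)$. Such an edge is \emph{spare} if $v\notin T$ and $b\ne\sigma(v)$.

Forest $\sigma$ is \emph{optimal at $s$} if $x^\sigma_s$ solves $(T,\theta_s)$. Condition (S1) always holds, and everything that concerns infinite values is inherited from $x$. So $\sigma$ is optimal at $s$ exactly when
\begin{equation}\label{eq:opt}
\omega_v\,g_e(s)\le0\qquad\mbox{for all spare edges }e=(v,b).
\end{equation}
For distinct edges $e,e'$ within $R$ that $\sigma$ does not use, (G) gives $r(e)\ne0$ and $r(e)\ne\pm r(e')$. We record the consequence.
\begin{itemize}
\item[(Z)] For given $\sigma$ and $s$, at most one edge within $R$ that $\sigma$ does not use has gain zero. If there is one, then exactly one of its ends is in $B$, and $s\ne0$.
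\end{itemize}

\begin{lemma}\label{lem:sweep}
For every real $s$, the pair $(T,\theta_s)$ has a solution $x_s$, and it agrees with $x$ outside $R$. On $R$ it is continuous and piecewise affine in $s$, with slopes $0$ and $1$. There are finitely many $s$ at which some node is tied, all nonzero, and slopes change only there. At each of them:
\begin{enumerate}
\item exactly one node $v$ is tied;
\item the values of its two successors are affine near $s$, one with slope $0$ and one with slope $1$;
\item the slope increases by $\omega_v$ at the nodes in the subtree of $v$, and is unchanged at all others.
\end{enumerate}
\end{lemma}

\beginproof
By (\ref{eq:opt}), each forest is optimal on a closed interval. By (Z), a gain that vanishes is not constant. So no spare edge has gain zero in the interior of that interval, and exactly one has gain zero at each finite endpoint. The tight edges of $x$ form a forest whose interval has $0$ in its interior.

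Let $s_0$ be an endpoint of the interval of $\sigma$, and let $e=(v,b)$ be the spare edge with $g_e(s_0)=0$. Exactly one of $v$ and $b$ is in $B$, so $b$ is not in the subtree of $v$. Redirecting $v$ to $b$ therefore gives a forest $\sigma'$. We call this step a \emph{pivot} at $v$.

Both forests give the same values at $s_0$. So all other spare edges still satisfy (\ref{eq:opt}) strictly near $s_0$. The paths of $b$ and $\sigma(v)$ avoid $v$, so the new spare edge $(v,\sigma(v))$ has gain $-g_e(s)$. Hence $\sigma'$ is optimal on an interval of positive length on the other side of $s_0$.

Continuing in both directions gives intervals with disjoint interiors. Their forests are distinct, so finitely many intervals cover $\Real$. By Lemma~\ref{lem:unique}, they describe the only solutions, and ties occur exactly at their endpoints. This proves items 1 and~2.

Near $s_0$, the value of $v$ is the maximum or minimum of two affine functions of slopes $0$ and $1$ that meet at $s_0$. So its slope increases by $\omega_v$. The values in the subtree of $v$ differ from that of $v$ by constants, and all other nodes keep their paths.\done

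We use this to remove $u$ from the terminals. Let $e_u=(u,a)$ be the only edge of port $u$, and put
\[
h(s)=w(e_u)+x_s(a)-s .
\]
If $a$ is in $R$, this is the gain of $e_u$; otherwise it is constantly $+\infty$ or $-\infty$. By (Z), $h(0)\ne0$. Let $\delta\in\{+1,-1\}$ be the sign of $h(0)$. We move $s$ from $0$ in direction $\delta$, looking for a zero of $h$.

\begin{definition}
If $h$ has no zero with $\delta s>0$, then the basin of the forest that is optimal for all large $\delta s$ is called a \emph{fatal basin}.
\end{definition}

Like a fatal attractor, a fatal basin is a region that is recognized as won by testing a single node. But the winner need not force a return to that node, and no restriction on colors is imposed.

\begin{theorem}\label{thm:release}
\begin{enumerate}
\item If $h(s)=0$, then $x_s$ solves $(T\setminus\{u\},0)$.
\item If $B$ is a fatal basin, then the limit of $x_s$ as $\delta s\to\infty$ solves $(T\setminus\{u\},0)$. In particular, $B$ is won by player $0$ if $\delta=+1$ and by player $1$ if $\delta=-1$.
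\end{enumerate}
\end{theorem}

\beginproof
In item 1, the equation $h(s)=0$ is (S2) at $u$, and all other conditions already hold.

For item 2 we may assume $\delta=+1$, by symmetry. Then $h(s)>0$ for all $s\ge0$. Let $\sigma$ be the last forest and $D=x^{-1}(+\infty)$. The limit is $+\infty$ exactly on $B\cup D$, and it is $-\infty$ exactly where $x$ is. It satisfies (S1) because $u$ is the only terminal in $B$. Condition (S2) passes to the limit outside $T$. It holds at $u$ because $h(s)>0$ forces $x_s(a)\to+\infty$.

It remains to show that $B\cup D$ is a $0$-dominion. Player $0$ keeps her strategy on $D$ and follows $\sigma$ on $B\setminus\{u\}$. Every edge $(v,b)$ consistent with this and with $v$ in $B$ satisfies, for all large $s$,
\[
x_s(v)\le w(v,b)+x_s(b).
\]
This follows from $h(s)>0$ if $v=u$. For other $v$ it is an equality if player $0$ owns $v$, and follows from (S2) if player $1$ does. Letting $s$ grow shows that $b$ is in $B\cup D$. A consistent simple cycle therefore lies within $D$ or within $B$. In the first case its weight is positive by (S3). In the second, summing the inequality and using (G) gives the same.\done

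\section{The solver \sweep}\label{sec:solver}

Figure~\ref{fig:sweep} shows our solver. It starts with all ports as terminals and removes them in random order, one per \emph{phase}.

In the phase for $u$ we set $\omega_u=-\delta$ and count $e_u$ as a spare edge if its target is in $R$. Then (\ref{eq:opt}) also says that $h$ has not yet changed sign. Call a spare edge $e=(v,b)$ \emph{closing} if
\[
\omega_v\bigl([b\in B]-[v\in B]\bigr)=\delta .
\]
These are the edges for which $\omega_vg_e(s)$ grows as $s$ moves in direction $\delta$. For them $\omega_vg_e(s)=\omega_vr(e)+\delta s$. So the next gain to vanish belongs to the closing edge with the largest $\omega_vr(e)$, and the solver need not store $s$.

\begin{figure}[bt]
{\small
\begin{alltt}
sweep(\(G\)) \{
  \(T\) = all ports;  \(R\) = \(V\);  \(W\sb{0}\) = \(W\sb{1}\) = \(\emptyset\);
  for (\(v\notin{T}\)) \{ \(\sigma(v)\) = successor \(b\) with largest \(\omega\sb{v}w(v,b)\); \}
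  for (ports \(u\) in uniformly random order) \{
    \(\delta\) = sign of \(h(0)\);  \(\omega\sb{u}\) = \(-\delta\);  \(p\) = \((1-\delta)/2\);
    repeat \{
      \(B\) = subtree of \(u\);
      if (no edge is closing) \{ move \(B\) from \(R\) to \(W\sb{p}\); break; \}
      \((v,b)\) = closing edge with largest \(\omega\sb{v}r(v,b)\);
      \(\sigma(v)\) = \(b\);
    \} until (\(v=u\));
    \(T\) = \(T\setminus\{u\}\);
  \}
  return \((W\sb{0},W\sb{1},\sigma)\);
\}
\end{alltt}
}
\caption{Solver \sweep. An assignment to $\sigma(v)$ with $v\ne u$ in the inner loop is a pivot.\label{fig:sweep}}
\end{figure}

\begin{example}
In Example~\ref{ex:three}, let player $0$ own $z$. Give the edges $(\hat z,z)$, $(z,\hat a)$, $(z,\hat b)$, $(\hat b,b)$, $(b,\hat z)$, $(\hat a,a)$, $(a,\hat z)$ the weights $-1,-3,\dots,-729$. Initially $\sigma(z)=\hat a$. Take the ports in the order $\hat a,\hat b,\hat z$. The first phase pivots at $z$ when $s=-6$ and ends at $s=-972$. The second ends at $s=-108$ without a pivot. In the third, $h$ is constantly $-118$ and all nodes form a fatal basin, won by player $1$.
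\end{example}

\begin{theorem}\label{thm:correct}
For every binary game and every order of the ports, \sweep\ terminates and solves the game. At all times, $W_p$ is won by player $p$.
\end{theorem}

\beginproof
We claim that before each phase $(T,0)$ has a solution which is $+\infty$ on $W_0$, $-\infty$ on $W_1$ and finite on $R$, and whose tight edges are those of $\sigma$. This is clear at the start, when every successor of a non-terminal is a terminal.

A phase performs the pivots of Lemma~\ref{lem:sweep} in direction $\delta$, of which there are finitely many. It stops when $e_u$ is chosen, which means that $h(s)=0$, or when no edge is closing, which means that the basin is fatal. Theorem~\ref{thm:release} restores the claim in both cases. Its proof also shows that $\sigma$, which no longer changes on $W_p$, is a winning strategy for player $p$ there.

At the end $T$ is empty. Each node of $R$ has a path to a terminal, so $R$ is empty too.\done

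Stopping \sweep\ early and removing the attractors of $W_0$ and $W_1$ thus gives a sound partial solver in the sense of \cite{HKP14}.

\section{Properties of the solver}\label{sec:properties}

We now fix a binary board with $n$ nodes and let player $0$ own each of these nodes $v$ with probability $q_v$, independently. The coins are \emph{fair} if all $q_v$ equal $1/2$. They are \emph{one-sided} if all $q_v$ are at least $1/2$ or all are at most $1/2$. Expectations range over the owners and over the order of the ports.

\subsection{Number of pivots}

The analysis rests on one observation: whether a node is tied does not depend on who owns it.

\begin{lemma}\label{lem:blind}
Fix $T$, $u$ and a node $v$. Let $N$ count the values $s$ for which $v$ is tied in $x_s$ and the pair $(s,x_s)$ has some fixed property. Then
\[
\Ex[\omega_vN]=(2q_v-1)\,\Ex[N].
\]
\end{lemma}

\beginproof
By the proof of Theorem~\ref{thm:correct} and by Lemma~\ref{lem:sweep}, $x_s$ exists for every choice of owners. Suppose that $v$ is tied in $x_s$, and change the owner of $v$. Condition (S2) still holds at $v$, since both options are equal. Condition (S3) still holds, since $v$ is in neither dominion. By Lemma~\ref{lem:unique}, the solution at $s$ is still $x_s$, and $v$ is still tied. Hence $N$ is a function of the other owners, and so is independent of $\omega_v$.\done

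When $v$ is tied, its subtree consists of the nodes with a path of tight edges to $v$. So membership in that subtree is a property of $x_s$.

By Lemma~\ref{lem:sweep}, a tie bends values upward if player $0$ owns the tied node and downward otherwise. If no coin favors player $1$, the downward bends are thus outweighed on average. Slopes are confined to $[0,1]$, which leaves little room for further upward bends.

\begin{theorem}\label{thm:pivots}
On every binary board with $n$ nodes, the expected number of pivots of \sweep\ is at most $n^2$ for one-sided coins, and at most $2n(1+\ln n)$ for fair coins.
\end{theorem}

\beginproof
By exchanging the players and negating all weights, we may assume that all $q_v$ are at least $1/2$. Consider a phase and condition on its $T$ and $u$. These depend only on the order of the ports, so the owners keep their distribution. Let $B_0$ be the basin at $s=0$ and $B_\infty$ the basin for all large $s$.

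Fix a node $z$ with two successors $a_1,a_2$. Let $N_z$ be the number of real $s$ at which $z$ is tied. It bounds the number of pivots at $z$ in this phase. If $a_1$ and $a_2$ are both in $R$, consider
\[
M(s)=\max_{i=1,2}\ \bigl(w(z,a_i)+x_s(a_i)\bigr).
\]
We take the maximum here whoever owns $z$. By Lemma~\ref{lem:sweep}, the slope of $M$ changes in just two ways.
\begin{itemize}
\item When $z$ is tied, it increases by $1$.
\item When a node $v\ne z$ is tied, a single $a_i$ attains the maximum. The slope increases by $\omega_v$ if this $a_i$ is in the subtree of $v$. Let $N_{z,v}$ count the values $s$ at which that happens.
\end{itemize}
The changes add up to the last slope of $M$ minus its first slope. The first slope is non-negative, so
\begin{equation}\label{eq:bends}
N_z+\sum_{v\ne z}\omega_vN_{z,v}\ \le\ [\,a_1\in B_\infty\mbox{ or }a_2\in B_\infty\,].
\end{equation}
If some $a_i$ is outside $R$, then $N_z=0$ and we put $N_{z,v}=0$, so (\ref{eq:bends}) still holds. As $x_s$ determines $R$, Lemma~\ref{lem:blind} applies to each $N_{z,v}$ and gives $\Ex[\omega_vN_{z,v}]\ge0$. Therefore
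\begin{equation}\label{eq:Nz}
\Ex[N_z]\ \le\ \Pr[\,a_1\in B_\infty\mbox{ or }a_2\in B_\infty\,].
\end{equation}
This is at most $1$. There are $n$ phases and at most $n$ nodes with two successors, which proves the first claim.

Now let the coins be fair. For any node $a$, Lemma~\ref{lem:sweep} gives
\[
[a\in B_\infty]-[a\in B_0]=\sum_v\omega_vN'_{a,v},
\]
where $N'_{a,v}$ counts the $s>0$ at which $v$ is tied and has $a$ in its subtree. By Lemma~\ref{lem:blind}, the right-hand side has mean zero. So $\Pr[a\in B_\infty]=\Pr[a\in B_0]$.

Given $T$, the port $u$ is uniform in $T$. The solution of $(T,0)$ does not depend on $u$, and in its forest $a$ lies in the subtree of at most one terminal. So the average of $\Pr[a\in B_0]$ over $u$ is at most $1/|T|$. By (\ref{eq:Nz}), the phase makes at most $2n/|T|$ pivots in expectation. Summing over $|T|=n,\dots,1$ proves the second claim.\done

\subsection{Computational complexity}\label{sec:complexity}

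A pivot may change the values of most nodes, and each value has up to $\Theta(n)$ bits. We avoid both costs.

\begin{lemma}\label{lem:data}
Solver \sweep\ can be implemented in space $O(n)$ so that a run with $P$ pivots takes time $O((n+P)\sqrt n\log^2n)$.
\end{lemma}

\beginproof
The inner loop is executed $n+P$ times. We show that each execution takes amortized time $O(\sqrt n\log^2n)$.

\smallskip\noindent\emph{Comparisons.} After initialization, the solver only needs signs of numbers $r(e)$ and $r(e)\pm r(e')$. Each is a signed sum of at most two edge weights and at most four paths of $\sigma$ to terminals. Cut these paths at their start nodes and at the pairwise nearest common ancestors of those nodes. This leaves $O(1)$ segments, and the coefficient of an edge in the sum is constant on each. The sign is decided by the edge of highest index with a nonzero coefficient. We keep $\sigma$ in the dynamic trees of Sleator and Tarjan \cite{ST83}, which support linking, cutting, and queries for roots, nearest common ancestors and path maxima in amortized time $O(\log n)$. So a comparison takes that time.

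\smallskip\noindent\emph{The list.} We write $\sigma$ as a list of $O(n)$ tokens. The list of a node $y$ in $R$ consists of an opening bracket, one token for each edge end at $y$, the lists of the children of $y$, and a closing bracket. The lists of all terminals are concatenated. Every subtree is then an interval. Setting $\sigma(v)=b$ moves the interval of $v$ to just before the closing bracket of $b$. It changes $\ell$ by a constant on that interval and leaves $\ell$ unchanged elsewhere.

The list is divided into $O(\sqrt n)$ blocks of at most $\lceil\sqrt n\rceil$ consecutive tokens, and each token points to its block. The blocks are the leaves of a $2$-$3$ tree.

\smallskip\noindent\emph{The table.} For each vertex $X$ of that tree, each block $D$ and each player $p$, we store two entries. The first is the best spare edge from a node of player $p$ whose source token is below $X$ and whose target token is in $D$. The second is defined likewise with source and target exchanged. Here ``best'' means largest $\omega_vr(e)$, and an entry may be empty. The edge $e_u$ is not stored and is examined separately. The table has $O(n)$ entries.

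The \emph{row} of $X$ can be computed with $O(\sqrt n)$ comparisons: by scanning its tokens if $X$ is a leaf, and from the rows of its children otherwise. The same holds for the \emph{column} of $D$: scan the tokens of $D$ to get the entries at the leaves, then work upward through the $O(\sqrt n)$ vertices.

Splitting the list at a token divides at most one block, which creates two columns. Splitting or joining $2$-$3$ trees changes $O(\log n)$ vertices, whose rows we recompute. So either operation costs $O(\sqrt n\log n)$ comparisons.

\smallskip\noindent\emph{One execution.} Split off the interval of $B$. The closing edges are the spare edges of one player that enter $B$ and those of the other player that leave it. So the best one is found in the row of the root of that interval, by scanning the blocks outside $B$. If the basin is fatal, discard its blocks; no remaining entry involves an edge incident to $B$. Otherwise join the list again.

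To set $\sigma(v)=b$, first detach the interval of $v$ and then update the dynamic trees. At this moment each $X$ and each $D$ lies wholly inside or wholly outside the interval. So $r$ changes by the same amount for all edges that compete for one entry, and every comparison recorded in the table remains valid. Only edges of $v$ start or cease to be spare. We recompute the columns of the at most four blocks that hold their tokens, and insert the interval at its new place.

An execution thus uses $O(\sqrt n\log n)$ comparisons and creates $O(1)$ blocks. After every $\lceil\sqrt n\rceil$ executions we rebuild the blocks and the table with $O(n)$ comparisons. This keeps the number of blocks in $O(\sqrt n)$ within the claimed amortized time.\done

Theorems~\ref{thm:correct} and~\ref{thm:pivots} and Lemma~\ref{lem:data} give our main result.

\begin{theorem}\label{thm:main}
Solver \sweep\ solves every binary parity game. On every binary board with $n$ nodes and any number of colors, its expected running time is
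\begin{enumerate}
\item $O(n^{3/2}\log^3n)$ if the owners are chosen by fair coins;
\item $O(n^{5/2}\log^2n)$ if they are chosen by one-sided coins.
\end{enumerate}
\end{theorem}

We note three consequences.

First, run \sweep\ as a partial solver with the cubic time budget of \psolb. By Markov's inequality, with fair coins it leaves nodes undecided with probability $O(n^{-3/2}\log^3n)$, on every binary board. On the board of Example~\ref{ex:three}, \psolb\ does so with probability $1-2^{-n/3}$.

Second, item 2 permits $q_v=1$. So one may take an arbitrary binary game, owners included, and hand each node of player $1$ to player $0$ with probability $1/2$. The result is solved in expected subcubic time.

Third, both bounds hold for deciding where player $0$ can secure a non-negative mean payoff for real edge rewards $\rho$, if additions, subtractions and comparisons have unit cost. Give the edges leaving ports reward $0$ and put $w(e_i)=\rho(e_i)+\varepsilon3^i$, where $\varepsilon>0$ is so small that it only breaks ties in the combinations of (G). Then (G) holds, and a simple cycle has positive weight exactly when its reward is non-negative. So player $0$ secures mean payoff at least $0$ on a $0$-dominion, and player $1$ secures a negative one on a $1$-dominion. All proofs apply unchanged, except that a comparison first evaluates the $\rho$-part, using path sums in the dynamic trees.

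\subsection{Coins biased in both directions}

One-sidedness cannot be relaxed by any fixed margin without solving worst-case games about as fast.

\begin{theorem}\label{thm:hard}
Fix $0<\eta\le1/2$. From a binary game $G$ with $n\ge2$ nodes one can construct, in time $O(n\log^2n)$, a binary board that contains the nodes of $G$, with probabilities $q_v\in\{1/2-\eta,\,1/2+\eta\}$, such that the following holds. With probability at least $1-1/n$, every node of $G$ has the same winner in the resulting random game as in $G$.
\end{theorem}

\beginproof
Let $v$ have two successors $a,b$. Add nodes $v_1,v_2$ of color $c(v)$, each with successors $a,b$, and make them the successors of $v$. A player who owns at least two of $v,v_1,v_2$ decides whether a play from $v$ continues at $a$ or at $b$. For she either owns both $v_i$, or owns $v$ and can move to a $v_i$ of her own. So the three nodes act as one node owned by their majority, and winning strategies carry over.

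Apply this replacement to all nodes with two successors, and do so $k$ times. Each such node of $G$ becomes $3^k$ nodes. Give each of these the original owner with probability $1/2+\eta$. Owners of nodes with one successor are irrelevant.

The probability $\epsilon_k$ that the iterated majority is wrong satisfies $\epsilon_0=1/2-\eta$ and $\epsilon_{k+1}=3\epsilon_k^2-2\epsilon_k^3$. This map lies below the identity on $(0,1/2)$, so $\epsilon_k\le1/6$ after a number of steps that depends only on $\eta$. Moreover $3\epsilon_{k+1}\le(3\epsilon_k)^2$. Hence $\epsilon_k\le n^{-2}$ for some $k=\log_2\log_2n+O(1)$, and then $3^k=O(\log^2n)$. A union bound over the nodes of $G$ completes the proof.\done

\section{Random games of larger degree}\label{sec:random}

We now turn to an idealization of the generator used in the experiments of \cite{HKP14}. Fix a bounded random variable $K$ with positive integer values. Each of $n$ nodes independently receives a fair owner, a color uniform in $\{0,\dots,d-1\}$, a degree distributed as $K$, and that many independent uniform successors. The number $d$ may depend on $n$. We write ``whp'' for ``with probability tending to $1$''.

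If $K\le2$, then Theorem~\ref{thm:main} applies after conditioning on the board. Otherwise fatal attractors do almost all the work.

\begin{theorem}\label{thm:random}
Suppose that $\Pr[K\ge3]>0$. There is a constant $d_0$ such that for $d\ge d_0$, whp, \psolb\ leaves $O(\log n)$ nodes undecided and the game is solved in time $O(n\log^2n)$.
\end{theorem}

\beginproof
For a fixed set $X$ of $xn$ nodes, each node lies in $\cpre_0(X)$ independently with probability
\[
f(x)=\tfrac12\,\Ex\bigl[x^K+1-(1-x)^K\bigr].
\]
We have $f(0)=0$ and $f(1-x)=1-f(x)$. Since $\Pr[K\ge3]>0$, we also have $f''<0$ on $(0,1/2)$. So the only fixed points of $f$ in $[0,1]$ are $0$, $1/2$ and $1$, and $f'(0)>1>f'(1/2)$. Choose $\epsilon,\gamma,\beta>0$ with $(1-\epsilon)f(x)\ge(1+\gamma)x$ on $[0,\beta]$, and put $d_0=\lceil4/\epsilon\rceil$.

Sort the nodes by ascending color, let $Z$ consist of the first $\lfloor\epsilon n\rfloor$, and let $U$ be the rest. The \emph{candidates} are the first $t=\lceil\log^2n\rceil$ nodes of each parity. The colors below $2\lfloor\epsilon d/4\rfloor$ have total probability at most $\epsilon/2$, of which each parity has at least $\epsilon/8$. So whp all candidates are in $Z$. We condition on such a coloring.

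For an even candidate $v$, let $A_v$ be the least set $A$ with
\begin{equation}\label{eq:Av}
A=U\cap\cpre_0(A\cup\{v\}).
\end{equation}
Then $A_v\subseteq\MA(v)$, and $A_v$ depends only on the owners and edges of nodes in $U$.

\smallskip\noindent\emph{Step 1: no $A_v$ has intermediate size.} The expected number of sets of size $j$ that satisfy (\ref{eq:Av}) is the probability that a binomial variable with parameters $|U|$ and $f((j+1)/n)$ equals $j$. For $j\le\beta n$ its mean is at least $(1+\gamma)j$, so this probability is $e^{-\Omega(j)}$ by Chernoff's bound. Hence there is a constant $C$ such that whp no even candidate has $C\log n\le|A_v|\le\beta n$.

\smallskip\noindent\emph{Step 2: many $A_v$ are large.} Reveal the owners and degrees in $U$. Call an edge \emph{active} if its source is in $U$ and either belongs to player $0$ or has degree $1$. A node with a path of active edges to $v$ is in $A_v$. The mean number of active edges at a node of $U$ is $(\Ex[K]+\Pr[K=1])/2=f'(0)$. So whp there are at least $(1+\gamma/2)n$ of them.

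For one even candidate after another, search backward along active edges. Ignore nodes found earlier, and stop a search once it has found $C\log n$ nodes. Only $O(\log^3n)$ nodes are ever found. An active edge of any other node is known only to miss certain earlier targets, so it hits the current target with probability at least $1/n$, independently of the others. Whatever happened before, each search thus dominates a branching process whose offspring distribution has mean at least $1+\gamma/3$ and bounded variance. Such a process survives with probability bounded away from zero. So whp $\Omega(t)$ searches find $C\log n$ nodes, and by Step~1 these candidates have $|A_v|>\beta n$.

\smallskip\noindent\emph{Step 3: one of them is fatal.} Now reveal the owners and edges of these candidates. Each independently, with probability at least $\beta/2$, belongs to player $0$ and has an edge into its set $A_v$. In that case $\MA(v)$ is fatal. So whp some even candidate $v_0$ has a fatal attractor of more than $\beta n$ nodes. By symmetry, so does some odd candidate $v_1$.

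Put $X=\Attr_0(\MA(v_0))$ and $Y=V\setminus\Attr_1(\MA(v_1))$. Both are fixed points of $\cpre_0$. The two attractors are won by different players, so $X\subseteq Y$. Also $|X|\ge\beta n$ and $|Y|\le(1-\beta)n$.

\smallskip\noindent\emph{Step 4: any two such fixed points are close.} We count in the unconditioned model. Let $\beta\le x\le y\le1-\beta$. The expected number of pairs of fixed points $X\subseteq Y$ of sizes $xn$ and $yn$ is the probability that $n$ independent trials with outcome probabilities
\[
f(x),\qquad f(y)-f(x),\qquad1-f(y)
\]
produce the counts $xn$, $(y-x)n$ and $(1-y)n$. Fix an open interval $J$ around $1/2$ on which $f'\le\lambda<1$. If $x$ or $y$ is outside $J$, it differs from its image under $f$ by at least a positive constant, and the probability is $e^{-\Omega(n)}$. Otherwise the middle count has mean at most $\lambda(y-x)n$, and the probability is $e^{-\Omega((y-x)n)}$. Summing over the $O(n^2)$ pairs of sizes shows that whp $|Y\setminus X|=O(\log n)$ for all such pairs.

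\smallskip
If \psolb\ tries color $c(v_0)$ first, it removes all of $X$. If it tries $c(v_1)$ first, it removes all of $V\setminus Y$. Its output does not depend on the order, and so lies within $Y\setminus X$.

To solve the game, compute the monotone attractors of the $2t$ candidates in time $O(n\log^2n)$, and take a largest fatal one for each player. The set $Y\setminus X$ is a sub-game that each player can leave only into a region won by the other, so it can be solved on its own. The algorithm of \cite{JPZ08} solves games with $k$ nodes in time $k^{O(\sqrt k)}$, which here is $n^{o(1)}$.\done

\section{Conclusions}\label{sec:conclusions}

We gave a complete solver for parity games that runs in expected subquadratic time on every binary graph and coloring when the owners are chosen by fair coins. So no binary graph or coloring is hard in itself: hard games need owners that are fitted to the board. The expected time stays subcubic while the coins favor only one player, and any constant bias in both directions restores the worst case. We also proved that fatal attractors decide almost all nodes of random games of larger degree, in line with the experiments of \cite{HKP14}.

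Two questions remain open. The first is whether Theorem~\ref{thm:main} extends to arbitrary boards of larger out-degree with one coin per node. Lemma~\ref{lem:blind} fails there, since a tie between the best options of one player need not be a tie between the best options of the other. The second is whether any solver reaches a comparably small exponent in the worst case.

\end{document}
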